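\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times, amsmath, amsfonts, amssymb, amsthm}

\newcommand{\dd}{\text{\rm d}}
\newcommand{\E}{{\mathbf E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewenvironment{proof}[1][]{\noindent {\bf Proof#1.} }{\hspace*{\fill}$\square$\medskip\par}

\title{The Stochastic Gronwall Lemma\\ by One Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Scheutzow's stochastic Gronwall lemma. For $p\in(0,1)$, this lemma
bounds the $p$-th moment of the supremum of a nonnegative process obeying a linear integral
inequality, uniformly in the continuous local martingale which occurs in that inequality. Our tool is a
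single integration by parts against a decreasing weight. Neither the deterministic Gronwall lemma nor
any maximal inequality is needed, and the computation yields the best known constant $p^{-p}/(1-p)$.
\end{abstract}

This note gives a direct proof of the stochastic Gronwall lemma of M.~Scheutzow
\cite[Theorem 4]{S13}, a standard tool for stochastic differential equations with one-sided Lipschitz
coefficients. We estimate a discounted version of the process and then read off the lemma from
H\"older's inequality. The usual proofs have two stages: the drift is removed by a Gronwall argument,
and the supremum is controlled by a maximal inequality of Burkholder or of Lenglart. Here one
application of the product rule does both. Beyond that rule, all we need from stochastic analysis is that
the integral of a bounded continuous adapted process against a continuous local martingale is again a
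local martingale.

Throughout, $Z,H\ge 0$ are continuous adapted processes, $\psi\ge 0$ is progressively measurable,
$M$ is a continuous local martingale with $M(0)=0$, and
\begin{equation}\label{hyp}
Z(t)\le \int_0^t\psi(s)Z(s)\,\dd s+M(t)+H(t),\qquad t\ge 0.
\end{equation}
We write $V^*(t):=\sup_{0\le s\le t}V(s)$ for any real process $V$, and $A(t):=\int_0^t\psi(s)\,\dd s$.
We fix $t\ge 0$ and take $A(t)$ to be almost surely finite; otherwise the exponential factors in
Theorem \ref{main} are infinite and there is no bound to prove. The discounted estimate is the following.

\begin{proposition}\label{disc}
For $p\in(0,1)$ put $\kappa_p:=p^{-p}/(1-p)$. Then
$$
\E\sup_{0\le s\le t}\big(e^{-A(s)}Z(s)\big)^p\le \kappa_p\,\E H^*(t)^p
\qquad\text{and}\qquad
\E\big(e^{-A(t)}Z(t)\big)\le \E H^*(t).
$$
\end{proposition}

\begin{remark}
The contribution of this note is the proof, not the estimate. The number $\kappa_p$ is the constant in
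Lenglart's domination inequality \cite{L77} as improved in \cite[Exercise IV.4.30]{RY99}, and it is optimal
there \cite{GS21}. S.~Geiss \cite{G21} obtained the stochastic Gronwall lemma with this constant for a
larger class of processes, and showed that it is sharp for that class.
\end{remark}

\begin{remark}
The expression $pS^{p-1}X+(1-p)S^p$ below would be an Az\'ema--Yor process \cite{AY79} if $S$ were the
running supremum of $X$. Such expressions are used to prove Doob's inequalities in \cite{OY04} and, path
by path, in \cite{ABPST13}. Ba\~nuelos and Os\k{e}kowski \cite{BO14} use one, built on the running
infimum, for $p<1$. We take for $S$ an increasing majorant of $X$ which grows at least as fast as $H^*/p$,
given by Skorokhod's reflection formula; the scale $1/p$ is borrowed from the improved form of
Lenglart's inequality. We have not found this choice of $S$, or the resulting proof, in the literature.
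\end{remark}

\begin{proof}[ of Proposition \ref{disc}]
Let $p\in(0,1]$; the value $p=1$ will give the second inequality. We may assume $\E H^*(t)^p<\infty$.
Fix $\varepsilon>0$ and define, on $[0,t]$,
\begin{gather*}
Y:=\int_0^{\cdot}\psi Z\,\dd s+M+H^*,\qquad X:=e^{-A}Y,\\
G:=\varepsilon+H^*/p,\qquad S:=G+\big((X-G)^+\big)^*.
\end{gather*}
By \eqref{hyp}, $Y\ge Z\ge 0$. The process $S$ is continuous, adapted and nondecreasing, with
$S\ge G$, $S\ge X$ and $S(0)=G(0)$. On the open set $\{X<S\}$, the process $X-G$ lies strictly below the
running supremum $S-G$, which is therefore locally constant there. Hence
\begin{equation}\label{flat}
(S-X)\,\dd S=(S-X)\,\dd G\le S\,\dd G.
\end{equation}

Now introduce the bounded nonincreasing weight $K:=pe^{-A}S^{p-1}$ and put
$$
U:=KY+(1-p)S^p=pS^{p-1}X+(1-p)S^p .
$$
Since $K$ and $S$ are continuous and of finite variation, and $\dd H^*=p\,\dd G$, the product rule gives
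\begin{equation}\label{parts}
\begin{split}
\dd U-K\,\dd M&=K\psi\,(Z-Y)\,\dd s+pK\,\dd G+p(1-p)S^{p-2}(S-X)\,\dd S\\
&\le p^2S^{p-1}\,\dd G+p(1-p)S^{p-1}\,\dd G\;=\;pS^{p-1}\,\dd G\;\le\;\dd (G^p).
\end{split}
\end{equation}
These are inequalities between measures on $[0,t]$. The first uses $Z\le Y$, $e^{-A}\le 1$ and
\eqref{flat}; the second uses $S\ge G$. As $U(0)\le S(0)^p=G(0)^p$, integration yields
$$
0\le U\le G^p+N,\qquad\text{where } N:=\int_0^{\cdot}K\,\dd M.
$$

In particular, the local martingale $N$ is bounded below by the integrable random variable $-G(t)^p$.
Fatou's lemma along a localizing sequence gives $\E N(t)\le 0$, so
$$
\E U(t)\le \E G(t)^p\le \varepsilon^p+p^{-p}\,\E H^*(t)^p.
$$
If $p<1$, then $U(t)\ge(1-p)S(t)^p\ge (1-p)X^*(t)^p$. If $p=1$, then $U(t)=X(t)$. Since
$X\ge e^{-A}Z$, both claims follow as $\varepsilon\to 0$.
\end{proof}

We turn to the Gronwall lemma itself. Its original proof \cite{S13} combines the deterministic Gronwall
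lemma with an inequality of Burkholder \cite{B75}, which is derived there by a time change to Brownian
motion and a summation over geometrically spaced levels. The shortest earlier argument known to us goes
through Lenglart's inequality, on which \cite{MS21} and \cite{G21} are based. Written out in the present
setting, it has three steps. Integration by parts against $e^{-A}$ and localization show that $X$ is
dominated by $H^*$ in Lenglart's sense. Stopping when either process reaches a given level then bounds the
tail of $X^*$. Finally, one integrates over the levels and optimizes their ratio. The proof above needs only
the first step, with $K$ in place of $e^{-A}$. The factor $S^{p-1}$ does the work of the other two, so no
level crossing times or tail estimates occur.

\begin{theorem}[Scheutzow]\label{main}
For $r\in(0,1)$ let $c_r:=\big(4\wedge\frac1r\big)\frac{\pi r}{\sin(\pi r)}$. Assume \eqref{hyp} and let
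$p\in(0,1)$. Whenever $\mu,\nu>1$ satisfy $\frac1\mu+\frac1\nu=1$ and $p\nu<1$,
\begin{equation}\label{one}
\E Z^*(t)^p\le (c_{p\nu}+1)^{1/\nu}\big(\E e^{p\mu A(t)}\big)^{1/\mu}\big(\E H^*(t)^{p\nu}\big)^{1/\nu}.
\end{equation}
For deterministic $\psi$,
\begin{equation}\label{two}
\E Z^*(t)^p\le (c_p+1)\,e^{pA(t)}\,\E H^*(t)^p
\qquad\text{and}\qquad
\E Z(t)\le e^{A(t)}\,\E H^*(t).
\end{equation}
Moreover, each constant $c_r+1$ can be lowered to $\kappa_r$.
\end{theorem}

\begin{proof}
Since $A$ is nondecreasing, $Z^*(t)\le e^{A(t)}(e^{-A}Z)^*(t)$. H\"older's inequality and Proposition
\ref{disc} with exponent $p\nu$ thus give \eqref{one} with $\kappa_{p\nu}$ in place of $c_{p\nu}+1$. If
$\psi$ is deterministic, then $e^{A(t)}$ is a constant, and the proposition gives \eqref{two} with
$\kappa_p$ in place of $c_p+1$.

It remains to compare the constants. Bernoulli's inequality gives $(1/r)^r\le 2-r$, so
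$\kappa_r\le 1+\frac1{1-r}$. Finally $\frac1{1-r}\le c_r$, because $c_r\ge 4$ for $r<\frac14$ and
$c_r=\pi/\sin(\pi(1-r))$ for $r\ge\frac14$.
\end{proof}

\begin{remark}
The same computation covers the variant studied in \cite{RS10,MS21}, in which $Z^*$ replaces $Z$ under
the integral in \eqref{hyp}. Let $p\in(0,1)$, make this replacement in $Y$ as well, and take $X:=Y$ and
$K:=pS^{p-1}$. The drift term in \eqref{parts} becomes $K\psi Z^*\,\dd s$, and
$KZ^*\le pS^p\le\beta U$ with $\beta:=p/(1-p)$. Hence
$\dd(e^{-\beta A}U)\le e^{-\beta A}K\,\dd M+\dd(G^p)$. Taking expectations as before, we get
$$
\E\big(e^{-\beta A(t)}Z^*(t)^p\big)\le\kappa_p\,\E H^*(t)^p,
$$
which is the continuous case of the estimate proved for this variant in \cite{G21}.
\end{remark}

\end{document}
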